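# Buckled Defects and the Range of Spin Glass Interactions in Membranes

Claude

*Autonomous unpublished manuscript*

> Buckled defects in two dimensional crystalline membranes are studied within the full nonlinear von Kármán theory. A periodic grain boundary of finite energy is shown to leave each grain asymptotically flat, however strongly it buckles. A dilational impurity, the standard model of an Ising degree of freedom in such a membrane, buckles through a transition of infinite order. For strengths up to twice the threshold, its ground state is proved to be unique up to reflection and to overscreen the dilation. The exchange between two impurities then falls off at least as fast as $R^{-2p}$, where $2p>\sqrt6$ is an anomalous exponent, and not as the conjectured $R^{-2}$. Near threshold this law is shown to be exact and the coupling antiferromagnetic. Six or more distant impurities buckle collectively, so that their energy is not a sum of pair terms.

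PACS numbers: 46.32.+x, 75.10.Nr, 87.16.D-

## I. INTRODUCTION

A crystalline membrane can relieve the stress of a defect by bending into the third dimension. Dislocations and disclinations do so in any large enough sheet [1]; rigorous energy bounds for them are given in Ref. [2]. Defects of finite energy buckle only when Young's modulus $K_0$ is large enough compared with the bending rigidity $\kappa$. Each then chooses between two mirror images, and so carries an Ising variable.

Carraro and Nelson [3] built on this observation a picture of the wrinkling of partially polymerized vesicles [4]. From a linear analysis with a zero-range stress, they concluded that a buckled grain boundary is asymptotically flat. They attributed long range deflections to the nodes of a boundary network, modeled these by impurities, and described buckling by a Landau theory. They then proposed an Ising spin glass, ${\cal H}=-\sum_{i<j}J(R_{ij})s_is_j$, with an antiferromagnetic tail $J\approx-\kappa/R^2$ inferred from power counting.

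Buckled impurities have since been studied in detail. Plummer and Nelson [5] simulated them in periodic cells. They found a threshold $K_0\Omega/\kappa\approx14$, where $\Omega$ is the excess area, a square root growth of the height, and profiles that extend across the cell near threshold. Ising couplings between neighboring puckers were estimated in Ref. [6]. Oshri, Biswas, and Balazs analyzed an inclusion in a finite circular plate [7]. For two inclusions far above threshold, within a boundary layer approximation, they obtained an exponentially decaying interaction that favors opposite buckling [8]. To our knowledge, the long distance form of $J$ has not been derived from the nonlinear theory.

Here we derive it, working at zero temperature in an infinite sheet and making no ansatz for the shape. We first show that the asymptotic flatness found in Ref. [3] holds for every periodic equilibrium of finite energy. We then consider an impurity consisting of a disk of radius $a$ with uniformly distributed excess area $\Omega$, whose strength is

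$$c_0={K_0\Omega\over4\pi\kappa}.\tag{1}$$

We prove the following statements.

(i) For $0<c_0\le1$ the flat state is the unique ground state. For $c_0=1+\epsilon$ with $\epsilon$ small and positive, the energy gained by buckling lies between two positive constant multiples of

$$(\kappa^2/K_0a^2)\exp(-2\pi/\sqrt\epsilon).\tag{2}$$

(ii) For $1<c_0\le2$ the ground state is axisymmetric and unique up to reflection and vertical translation. Far away, its radial stress is a *tension* $\gamma\kappa/r^2$, and its slope is asymptotic to $\pm A(\kappa/K_0a^2)^{1/2}(a/r)^p$. Here $A>0$ and $\gamma$ depend only on $c_0$, and

$$p=\sqrt{1+\gamma},\qquad \tfrac12<\gamma<\tfrac32.\tag{3}$$

(iii) In the same range, two impurities at a distance $R\to\infty$ have exchange

$$J(R)=-{\kappa^2A^2\over K_0a^2}\,\bigl[j(\gamma)+o(1)\bigr]\Bigl({a\over R}\Bigr)^{2p},\qquad\sqrt6<2p<\sqrt{10},\tag{4}$$

with $j$ given by Eq. (29). For $1<c_0\le5/4$ one has $j>\gamma>0$.

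(iv) For $1<c_0\le2$, six or more impurities with separations of order $R$ gain an energy at least of order $R^{-2}$, which exceeds every pair interaction.

The value $c_0=1$ for axisymmetric perturbations follows from an elementary linear calculation of the kind performed in Ref. [7], and we claim no novelty for it. The mechanism behind Eq. (2) is familiar from the inverse square potential of quantum mechanics [9].

Section II sets up the elastic energy and a stability criterion. Section III treats grain boundaries, Section IV a single impurity, and Section V the interactions. Section VI discusses the consequences for spin glass models and the limits of the results.

## II. ENERGY AND STABILITY OF ELASTIC MEMBRANES

Let $f$ be the normal displacement and $g\,\delta_{ij}$ the preferred strain. Eliminating the in-plane displacements [10,5] gives

$$F[f]={\kappa\over2}\int(\nabla^2f)^2+{K_0\over2}\int(N[f]-g)^2.\tag{5}$$

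Here $N[f]=N(f,f)$, $N(f,v)=\frac12P_{ij}(\partial_if\,\partial_jv)$, and $P_{ij}=\delta_{ij}-\partial_i\partial_j/\nabla^2$. We admit all $f$ with second derivatives in $L^2$ and gradient in $L^4$.

We measure lengths in units of $a$, $f$ in units of $(\kappa/K_0)^{1/2}$, and energy in units of $\kappa^2/K_0a^2$. Then $\kappa=K_0=1$, and an impurity has $g=2c_0$ on a unit disk and $g=0$ elsewhere. With $[f,v]=f_{xx}v_{yy}+f_{yy}v_{xx}-2f_{xy}v_{xy}$, one has $\nabla^2N[f]=-\frac12[f,f]$. Away from defects, an equilibrium and its Airy function $\chi$ satisfy

$$\nabla^4f=[\chi,f],\qquad\nabla^4\chi=-\tfrac12[f,f].\tag{6}$$

Let $H$ be the Hilbert space of functions with square integrable second derivatives, modulo affine functions, with norm $\|f\|=\|\nabla^2f\|_2$. Smooth functions of compact support are dense in $H$, even if they are required to vanish near a given point.

Any $\tau\in L^2$ defines a divergenceless stress $\sigma_{ij}=P_{ij}\tau$ with trace $\tau=\nabla^2\chi$. We put

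$$B(f,v)=\int\sigma_{ij}\partial_if\,\partial_jv=2\int\tau N(f,v),\qquad Q(f,v)=\int\nabla^2f\,\nabla^2v+B(f,v),\tag{7}$$

and write $Q(f)=Q(f,f)$. For smooth $v$ of compact support, $B(f,v)=-\int\chi[f,v]$, so affine parts do not contribute. Completing the square, as in the usual complementary energy method, gives for *every* $\tau$

$$F[f]=-\int\bigl(\tau g+\tfrac12\tau^2\bigr)+\tfrac12Q(f)+\tfrac12\|N[f]-g-\tau\|_2^2.\tag{8}$$

Suppose that $\tau$ is radial, and set $t=\ln r$ and $c(t)=-\int_0^r\tau\,r'dr'$. Then $\sigma_{rr}=-c/r^2$ and $\sigma_{\theta\theta}=(c-c_t)/r^2$. Write $f=f_0(r)+r\sum_{m\ne0}w_m(t)e^{im\theta}$, $\phi=df_0/dr$, and $k=m^2-1$. Integration by parts in $t$ yields

$$\begin{aligned}{Q(f)\over2\pi}={}&\int\bigl[\phi_t^2+(1-c)\phi^2\bigr]dt\\&+\sum_{m\ne0}\int\bigl[|w_{tt}|^2+(2k+4-c)|w_t|^2+2kc\,{\rm Re}(\bar ww_t)+k(k+c)|w|^2\bigr]dt,\end{aligned}\tag{9}$$

where $w=w_m$. Setting $c=0$ gives $\|f\|^2/2\pi$. Three consequences will be needed.

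(a) The form $B$ is bounded on $H$ by a constant times $\sup|c|$. If $c$ converges boundedly and pointwise, then $B(f,\cdot)$ converges in norm for each fixed $f$, by dominated convergence. If $c\to0$ as $t\to\pm\infty$, then $B$ is compact: it is of lower order in each mode, and its norm in mode $m$ is $O(1/|m|)$.

(b) If $-3/2\le c\le2$, the nonradial part of $Q$ is coercive on $H$. Indeed, $2k|c\,ww_t|\le2k|w_t|^2+\frac12kc^2|w|^2$ and $c-c^2/2\ge-21/8$. Since $k=0$ or $k\ge3$, each integrand is at least $|w_{tt}|^2+2|w_t|^2+k^2|w|^2/8$. The remaining term $k\int|w_t|^2$ of the norm is controlled by interpolation.

(c) A constant $c=-\gamma<0$ describes the point source $\chi=\gamma\ln r$, whose form we call $B^0$. Putting $f_0=rw_0$ and Fourier transforming in $t$, we obtain

$$\|f\|^2+B^0(f,f)=\sum_m\int\bigl[\omega^4+(2k+4+\gamma)\omega^2+k(k-\gamma)\bigr]|\hat w_m|^2d\omega.\tag{10}$$

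Hence

$$B^0(f,f)\ge-{\gamma\over3}\|f\|^2,\tag{11}$$

the softest deformation being the saddle $m=\pm2$.

## III. GRAIN BOUNDARY BUCKLING

Consider a grain occupying $x>0$. Let $f$ and the stress be smooth there, periodic in $y$ with any period $L$, and solve Eq. (6). Assume that the second derivatives of $f$ and $\chi$ are square integrable over one period of the far region $x>1$. *Then, for every $q<2\pi/L$,*

$$f=\alpha+\beta x+O(e^{-qx}).\tag{12}$$

No smallness of the buckling amplitude is assumed. The argument is of Saint-Venant type; decay estimates for a clamped strip were obtained in Ref. [11].

The $y$ averages of $\chi_{yy}$ and $\chi_{xy}$ are independent of $x$, and so vanish by finiteness of the energy. We may therefore take $\chi$ periodic.

On a unit disk receding to $x=\infty$, the right sides of Eq. (6) tend to zero in $L^1$. The interior estimate for $\nabla^4$ makes the second derivatives of $f$ and $\chi$ tend to zero in $L^4$ on a smaller disk. The right sides then tend to zero in $L^2$, and a second application shows that the second derivatives tend to zero uniformly.

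Subtract the $y$ averages $\bar f,\bar\chi$, and let $U(x)$ be the $L^2(dy)$ norm of the second derivatives of the remainders. The bracket of two functions of $x$ alone vanishes. The bilaplacians of the remainders therefore have $L^2(dy)$ norm at most $\eta U(x)$ for $x>x_1$, with $\eta$ as small as we please if $x_1$ is large.

At wave number $q_n=2\pi|n|/L\ne0$, the Green's function is $(1+q_n|x|)e^{-q_n|x|}/4q_n^3$. Its second derivatives in $x$ and $y$ are bounded by $Ce^{-q'|x|}$ uniformly in $n$, where $q<q'<2\pi/L$. Cutting off the bounded remainders near $x_1$, we find for $x>x_1$

$$U(x)\le C_1e^{-q'x}+C\eta\int_{x_1}^\infty e^{-q'|x-x'|}U(x')\,dx'.\tag{13}$$

For small $\eta$ the integral operator is a contraction in the supremum norm, both with and without the weight $e^{qx}$. Iteration gives $U=O(e^{-qx})$, and hence $f-\bar f=O(e^{-qx})$.

Finally, the $y$ average of $[\chi,f]$ involves only the remainders, so $\bar f''''=O(U^2)$. Since $\bar f''$ is square integrable, it too decays exponentially. This proves Eq. (12).

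The slopes $\beta$ in the two grains may differ. Flat grains are thus compatible with the hinges seen in paper models [12] and in atomistic studies of graphene [13].

## IV. BUCKLING OF A SINGLE IMPURITY

### The transition

The flat state has $\tau=-g$ and $c=c_f\equiv c_0\min(r^2,1)$. Equation (8) becomes

$$F[f]-F[0]=\tfrac12Q(f)+\tfrac12\|N[f]\|_2^2.\tag{14}$$

For $c_0\le1$, Eq. (9) and (b) show that $Q(f)>0$ for nonconstant $f$. For $c_0>1$, a slowly varying $\phi$ supported in $t>0$ makes $Q$ negative. This locates the threshold.

For radial $f$, the relation $\nabla^2N=-\frac12[f,f]$ integrates to

$$N(t)=\tfrac12\int_t^\infty\phi^2dt'.\tag{15}$$

Let $c_0=1+\epsilon$, and let $\psi$ be the solution of $\psi_{tt}=(1-c_f)\psi$ that is regular at the origin. In the core it is proportional to the increasing function $J_1(\sqrt{c_0}\,r)$, whose logarithmic derivative at $r=1$ is bounded away from zero. Outside, we normalize it as

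$$\psi=\epsilon^{-1/2}\sin\bigl[\sqrt\epsilon\,(T-t)\bigr],$$

where $T$ is its first zero. Matching at $t=0$ gives $T=\pi/\sqrt\epsilon+O(1)$.

To bound the gain from below, take $\phi=\psi$ for $t<T-1$, continued linearly to zero at $T+1$ and by zero thereafter. Then $Q/2\pi=-\frac12+O(\epsilon)$. Moreover $\phi\le(T+1-t)_+$, so Eq. (15) gives $\|N\|_2^2\le Ce^{2T}$. Optimizing the amplitude in Eq. (14) gains $Q^2/8\|N\|_2^2\ge C'e^{-2T}$.

To bound the gain from above, put $r_0=e^{T-2}$ and use Eq. (8) with $\tau=-g+2r_0^{-2}$ for $r<r_0$ and $\tau=0$ beyond. Now $c=c_f-\min(r^2/r_0^2,1)$ lies in $[0,c_0]$, so (b) applies. We split the radial integral in Eq. (9) at $T-2$.

- The part $t<T-2$ is at least $(\psi_t/\psi)\phi^2\ge-\frac12\phi^2$, evaluated at $T-2$.
- The part $t>T-2$ is at least $\sqrt{1-\epsilon}\,\phi^2$, evaluated at the same point.

Hence $Q\ge0$, and every $f$ satisfies $F[f]\ge F[0]-\frac12\|\tau+g\|_2^2=F[0]-2\pi/r_0^2$. This proves (i).

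The Landau argument of Ref. [3] requires a normalizable critical mode. At $c_0=1$ there is none.

### The buckled profile

From now on $1<c_0\le2$. Among radial shapes we minimize

$$F=\pi\int\bigl[\phi_t^2+\phi^2+(N-g)^2r^2\bigr]dt.$$

Along a minimizing sequence $\phi$ is bounded in $H^1(dt)$, and the monotone function $N$ obeys $N\le C/r$. A subsequence therefore converges weakly, with pointwise convergence of $N$, and the limit is a minimizer $f_*$. It is nonzero, since the flat state is unstable. Replacing $\phi$ by $|\phi|$, we obtain a positive solution of

$$\phi_{tt}=(1-c)\phi,\qquad c_t=r^2g-W,\qquad W\equiv r^2N,\tag{16}$$

with $c=O(r^2)$ and $\phi=O(r)$ at the origin. In terms of $u=r\phi$,

$$u_{tt}-2u_t+cu=0,\qquad W_t=2W-\tfrac12u^2.\tag{17}$$

Multiplying the first of Eqs. (16) by $\phi$ and using $\phi^2=-2N_t$ gives

$$2N|_{r=0}\le\int(\phi_t^2+\phi^2)\,dt=2\int(g-N)Nr^2dt\le c_0^2.$$

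Thus $N<g$ in the core, so $c$ increases for $t<0$ and decreases for $t>0$. Its maximum satisfies $1<c(0)\le c_0$, because a positive $\phi$ vanishing at both ends cannot be convex.

The function $c$ must become negative. Otherwise $(r^{-2}u_t)_t=-cu/r^2\le0$. Since $r^{-2}u_t$ tends to zero at infinity, $u$ would be nondecreasing. Then $W$ would be bounded below for $t>0$, forcing $c\to-\infty$, a contradiction.

Once $c$ is negative, comparison in Eq. (16) shows that $u$ and $W$ decay exponentially in $t$. Hence $c$ approaches a finite limit $-\gamma<0$ exponentially fast. Standard asymptotic integration [14] then gives

$$\phi\sim Ar^{-p},\qquad\phi_t\sim-pAr^{-p},\qquad N=O(r^{-2p}),\tag{18}$$

with $p^2=1+\gamma$ and $A>0$.

### Bounds on the exponent

The ratio $y=-\phi_t/\phi$ obeys $y_t=y^2-1+c\ge y^2-p^2$. It would blow up if it ever exceeded $p$. So $y\le p$, and Eq. (15) gives

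$$W\ge u^2/4p.\tag{19}$$

Define $\mu(t)=\frac14\int_t^\infty u^2dt'$. Integrating Eqs. (16) and (17), we find

$$M\equiv\mu(-\infty)=c_0+\gamma,\qquad c=\mu-\gamma-\tfrac12W-(c_0-c_f).\tag{20}$$

Direct differentiation shows that $\Phi=\frac1{16}[(2u-u_t)^2+cu^2]+\frac12(\mu-\gamma)^2$ satisfies

$$\Phi_t=-{u^2\over16}\Bigl[3W+2c_0(2-3r^2)\,{\bf 1}_{r<1}\Bigr].\tag{21}$$

Its limits are $\Phi(-\infty)=c_0^2/2$ and $\Phi(\infty)=\gamma^2/2$.

For the upper bound on $\gamma$, note that $c>0$ in the core, so that $\phi/r$ decreases there. Since $\int_0^1(2-3r^2)r^3dr=0$, the core term in the bracket contributes a nonnegative amount to $-\int\Phi_tdt$. With Eq. (19),

$$\tfrac12M(c_0-\gamma)\ge{3\over64p}\int u^4dt.\tag{22}$$

In particular $\gamma<c_0$.

Next, $G=\frac14(u^2-uu_t)$ obeys $G_t=\frac14(cu^2-u_t^2)\le\frac14(\mu-\gamma)u^2$. Integration from $t$ to infinity gives $G\ge\gamma\mu-\mu^2/2$. Therefore

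$$\int u^4dt=4\int Gu^2dt=16\int_0^MG\,d\mu\ge\tfrac83M^2(2\gamma-c_0).$$

Inserting this in Eq. (22) yields

$$4p\,(c_0-\gamma)\ge(c_0+\gamma)(2\gamma-c_0).\tag{23}$$

If $3/2\le\gamma<c_0\le2$, the left side is at most $2\sqrt3$ and the right side is at least $7/2$, which is impossible. If $1\le\gamma<c_0\le5/4$, the left side is below $3/2$ and the right side is above it. Hence

$$\gamma<3/2\quad(c_0\le2),\qquad\gamma<1\quad(c_0\le5/4).\tag{24}$$

For the lower bound, Eqs. (17) and (19) give $W\le2(1-1/p)\mu$. Integrating Eq. (21) over $t>0$, and writing $\mu_0=\mu(0)$, we get

$$\tfrac12\mu_0^2-\gamma\mu_0\le\tfrac34(1-1/p)\mu_0^2.$$

By Eq. (20), $\mu_0>1+\gamma$. Thus $(1-\gamma)/(1+\gamma)<\frac32(1-1/p)$. For $\gamma\le1/2$ the left side is at least $1/3$ and the right side is below $0.28$. So $\gamma>1/2$, and Eq. (3) follows.

### Global minimality

Let $Q_*$ and $B_*$ be the forms belonging to $\tau_*=N[f_*]-g$. We have shown that $-3/2<c\le2$, so (b) applies. For a test slope $\tilde\phi$, the radial integral in Eq. (9) equals $\int\phi^2[(\tilde\phi/\phi)_t]^2dt$. Hence $Q_*\ge0$ on $H$, and its kernel is spanned by $f_*$.

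With $F_*=F[f_*]$, Eq. (8) reads

$$F[f]=F_*+\tfrac12Q_*(f)+\tfrac12\|N[f]-N[f_*]\|_2^2.$$

The only minimizers are therefore $\pm f_*$ plus a constant, which completes the proof of (ii).

## V. INTERACTIONS BETWEEN IMPURITIES

Place impurities at $x_1$ and $x_2$, a distance $R$ apart. Let $f_i,\tau_i,B_i$ be the translates of $f_*,\tau_*,B_*$. Let $\Lambda_i(f)$ be the integral of $\nabla^2f$ over the $i$th disk, normalized so that $\Lambda_i(f_i)=1$. The spin of an impurity is the sign of $\Lambda_i$.

We define $F_{s_1s_2}$ as the infimum of $F$ over all shapes with $s_i\Lambda_i\ge0$, and put $J=\frac12(F_{+-}-F_{++})$. Choosing $\tau=\tau_1+\tau_2$ in Eq. (8) gives

$$F[f]=E_R+\tfrac12Q_R(f)+\tfrac12\|N[f]-N[f_1]-N[f_2]\|_2^2.\tag{25}$$

Here $Q_R=\|\cdot\|^2+B_1+B_2$, and $E_R=2F_*+O(R^{-2p})$ does not depend on $f$.

### The large distance limit

The rescaling $v(x)\to R^{-1}v(Rx)$ preserves the norm of $H$ and brings the impurities to unit distance. It replaces $c(t)$ by $c(t+\ln R)$, which tends to $-\gamma$. By (a), the rescaled functional $Q_R(V,\cdot)$ converges in norm, for fixed $V$, to $Q^0(V,\cdot)$, where

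$$Q^0=\|\cdot\|^2+B_1^0+B_2^0\ge(1-2\gamma/3)\|\cdot\|^2.$$

This form is coercive by Eq. (24). We need three further limits.

First, $Q_*(f_*,\cdot)=0$ implies $Q_R(f_1,\cdot)=B_2(f_1,\cdot)$. After rescaling, $R^pQ_R(f_1,\cdot)$ converges in norm to $A\ell_1$, where, for $V$ vanishing near $x_1$,

$$\ell_1(V)=-\gamma\int\ln|x-x_2|\;[f^0,V],\qquad f^0={|x-x_1|^{1-p}\over1-p}.\tag{26}$$

To see this, split the slope of $f_1$ smoothly into a near part, supported within $R/2$ of $x_1$, and a far part, vanishing within $R/4$. After rescaling and multiplication by $R^p$, the far part converges in $H$ by Eq. (18), and (a) applies to it. The gradient of the near part converges in some $L^q$ with $q>1$, because $p<2$. On its support the stress of the second impurity converges uniformly, and $\nabla V$ minus its mean is bounded by $C\|V\|$ in the dual norm $L^{q'}$. This proves the claim. We define $\ell_2$ symmetrically.

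Second, $b_R\equiv Q_R(f_i)=2\int\tau_2N[f_1]=O(R^{-2p})$, since both factors decay as the integrable power $r^{-2p}$.

Third, $Q_*(f_*,\cdot)=0$ also gives

$$Q_R(f_1,f_2)=-\int h(x-x_1)h(x-x_2)\,d^2x,\qquad h=\nabla^2f_*.$$

The radial function $h$ has zero integral. By Eqs. (16) and (18), it is asymptotic to $A(1-p)r^{-1-p}$ together with two derivatives. Near each center we use a smooth partition of unity, and subtract from the other factor its value at that center. This changes nothing, since $\int h=0$, and the linear Taylor term averages to zero. Dominated convergence then shows that $R^{2p}Q_R(f_1,f_2)$ tends to the finite part integral of the limiting powers.

That finite part is the analytic continuation to $\alpha=1+p$ of Riesz's formula [15], valid for $1<\alpha<2$ and a unit vector $e$,

$$\int{d^2x\over|x|^\alpha|x-e|^\alpha}=\pi\,{\Gamma(1-\alpha/2)^2\,\Gamma(\alpha-1)\over\Gamma(\alpha/2)^2\,\Gamma(2-\alpha)}.$$

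With $\delta=p-1$, we obtain $R^{2p}Q_R(f_1,f_2)\to A^2j_1$, where

$$j_1=4\pi\delta\,\rho,\qquad\rho={\Gamma(1-\delta/2)^2\,\Gamma(1+\delta)\over\Gamma(1+\delta/2)^2\,\Gamma(1-\delta)}.\tag{27}$$

We shall prove that

$$F_{s_1s_2}=E_R+b_R+{A^2\over R^{2p}}\Bigl\{s_1s_2j_1+\min_{V\in H}\bigl[s_1\ell_1(V)+s_2\ell_2(V)+\tfrac12Q^0(V)\bigr]+o(1)\Bigr\}.\tag{28}$$

If ${\cal G}$ denotes the inverse of $Q^0$, the coefficient of $s_1s_2$ in the braces is

$$j(\gamma)=j_1-\langle\ell_1,{\cal G}\ell_2\rangle.\tag{29}$$

Equation (4) follows from Eqs. (28) and (29).

### Upper bound

Take $f=s_1f_1+s_2f_2+v$, where $v=AR^{1-p}V(x/R)$ and $V$ is smooth with compact support. This shape has the required spins for large $R$. The limits above account for the term $\frac12Q_R(f)$, so it remains to estimate the last term of Eq. (25).

Clearly $\|N[v]\|_2=O(R^{1-2p})$. Since $P_{ij}\partial_jf_1=0$, we may replace $\nabla v$ in $N(f_1,v)$ by $\nabla v-\nabla v(x_1)$. This difference is $O(R^{-p}\min(r/R,1))$, where $r=|x-x_1|$. As $|\nabla f_1|\le Cr^{-p}$ with $1<p<2$, we get $\|N(f_1,v)\|_2=O(R^{1-2p})$. The same bound holds for $N(f_2,v)$, and for $N(f_1,f_2)$ after subtracting a constant at each center.

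The last term of Eq. (25) is thus $O(R^{2-4p})=o(R^{-2p})$. Minimizing over $V$ gives the upper bound in Eq. (28).

### Lower bound

We first show that there is an $\eta>0$ such that, for large $R$,

$$Q_R(v)\ge\eta\|v\|^2\qquad\text{whenever }\Lambda_1(v)=\Lambda_2(v)=0.\tag{30}$$

Suppose not, and take such $v_R$ with $\|v_R\|=1$, $R\to\infty$, and $\limsup Q_R(v_R)\le0$. Following the concentration-compactness method [16], we pass to a subsequence whose translates by $x_i$ converge weakly to $v^{(i)}$. Let $z$ be $v_R$ minus these two limits, each placed at its own center.

The functional $B_2(v^{(1)},\cdot)$ tends to zero in norm. This holds for smooth compactly supported $v^{(1)}$, because the distant stress is $O(R^{-2})$, and it follows in general by density. The same is true with the indices exchanged. Together with weak convergence, this gives

$$Q_R(v_R)=Q_*(v^{(1)})+Q_*(v^{(2)})+Q_R(z)+o(1).$$

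By (a), $B_*$ differs by a compact form from the form with $c=-\gamma\min(r^2,1)$. The latter is the average of translates of $B^0$ over the unit disk, so it obeys Eq. (11). Since $z$ tends weakly to zero about both centers, $Q_R(z)\ge(1-2\gamma/3)\|z\|^2+o(1)$.

It follows that $\|z\|\to0$ and that each $v^{(i)}$ is a multiple of $f_*$. The constraints make both multiples zero. This contradicts $\|v_R\|=1$ and proves Eq. (30).

Because $\Lambda_i(f_j)\to\delta_{ij}$, any $f$ can be written as $\lambda_1f_1+\lambda_2f_2+v$ with $\Lambda_i(v)=0$ and $|\lambda|\le C\|f\|$. Equation (30) and the three limits give

$$Q_R(f)\ge\tfrac12\eta\|v\|^2-CR^{-2p}|\lambda|^2.\tag{31}$$

By the upper bound, we need only consider shapes with $F\le E_R+CR^{-2p}$. For these, both $\|v\|$ and $\|N[f]-N[f_1]-N[f_2]\|_2$ are at most $CR^{-p}(1+|\lambda|)$.

Choose a smooth radial $\tau_0$ of compact support and zero integral, with $\int\tau_0N[f_*]\ne0$. Its stress has compact support, and its form is bounded on $H$. Integrating $N[f]-N[f_1]-N[f_2]$ against $\tau_0(x-x_i)$ gives

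$$\lambda_i^2-1=o(1)\,(1+|\lambda|^2).$$

Hence $\lambda_i\to s_i$.

The rescaled functions $V_R$ obtained from $R^pv/A$ are therefore bounded, and we may assume that they converge weakly to some $V$. Write

$$Q_R(V_R)=Q_R(V_R-V)+2Q_R(V,V_R)-Q_R(V).$$

The first term is at least $-o(1)$ by Eq. (31), so $\liminf Q_R(V_R)\ge Q^0(V)$. The terms linear in $V_R$ converge, because the functionals converge in norm. Dropping the last term of Eq. (25) gives the lower bound in Eq. (28).

### Sign of the exchange

Write $Q^0$ as the average of the two forms $\|\cdot\|^2+2B_i^0$, and put

$$j_2=\sup_V\bigl[2\ell_1(V)-\|V\|^2-2B_1^0(V,V)\bigr].$$

Maximizing the two halves separately, we find

$$4\langle\ell_1,{\cal G}\ell_2\rangle\le\langle\ell_1+\ell_2,{\cal G}(\ell_1+\ell_2)\rangle=\sup_V\bigl[2\ell_1(V)+2\ell_2(V)-Q^0(V)\bigr]\le4j_2.$$

Thus $j\ge j_1-j_2$, and $j_2$ can be computed in polar coordinates about $x_1$. For $V=rw(t)e^{im\theta}$, Eq. (26) becomes

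$$\ell_1(V)=-2\pi\gamma\int L_m(t)\,e^{-pt}\bigl[w_{tt}+(1-p)w_t+pkw\bigr]dt.$$

Here $L_0=t_+$ and $L_m=-e^{-|m||t|}/2|m|$ are the angular Fourier coefficients of the logarithm. For $|m|=1$ we may add $e^t/2$ to $L_m$ without changing the integral. In every case $L_me^{-pt}$ is then integrable, with Fourier transform $1/[(p-i\omega)^2-m^2]$.

Using Eq. (10) with $2\gamma$ in place of $\gamma$, we obtain

$$j_2=\gamma^2\sum_mI_m,\qquad I_m=\int{(pk-\omega^2)^2+(p-1)^2\omega^2\over D_m\,(D_m+\gamma^2)}\,d\omega,\tag{32}$$

where $D_m=\omega^4+(2k+4+2\gamma)\omega^2+k(k-2\gamma)$.

Now let $\gamma\le1$, and define $S(x,y)=1/[xy(x+y)]$. For the lowest modes the integrand factorizes, giving

$$I_0=\pi S\bigl(p,\sqrt{1+2\gamma}\bigr),\qquad I_{\pm1}=\pi S\bigl(1+p,\sqrt{4+2\gamma}\bigr).$$

For $|m|\ge2$ we bound the numerator by $\omega^4+2k^2$. After multiplication by $\gamma$, each of these expressions increases with $\gamma$, because the logarithmic derivative of its denominator with respect to $\ln\gamma$ is less than one. It therefore suffices to evaluate them at $\gamma=1$.

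There, with $\beta=2k+6$, we drop the quartic terms of the denominator against $2k^2$, and its constant terms against $\omega^4$. This gives

$${I_m\over\pi}\le{2k^2\over\sqrt\beta}\,S\bigl(k-1,\sqrt{k(k-2)}\bigr)+{1\over2\beta^{3/2}}\qquad(|m|\ge2).$$

For $|m|=0,1,2,3,4$ the resulting bounds on $I_m/\pi$ are $0.130$, $0.035$, $0.414$, $0.046$, and $0.017$. For $m\ge5$ the bound is below $1/[m(m^2-1)]$, whose sum is $1/40$. Hence $j_2\le1.21\pi\gamma$.

The Taylor series of $\ln\Gamma$ gives

$$\ln\rho=-\sum_{n=3,5,\dots}{2\zeta(n)\over n}(1-2^{1-n})\,\delta^n\ge-{0.61\,\delta^3\over1-\delta^2}.$$

Since $\delta=\gamma/(1+p)\le\sqrt2-1$, we have $\rho\ge0.948$ and $j_1\ge1.57\pi\gamma$. Therefore

$$j\ge0.36\pi\gamma>\gamma\qquad(\gamma\le1).\tag{33}$$

Together with Eq. (24), this completes the proof of (iii). Both $Q^0$ and $\ell_i$ are analytic in $\gamma$, so $j$ can vanish in $1<\gamma<3/2$ only at isolated values.

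### Six or more impurities

Place $n\ge6$ impurities at $Rx_1,\dots,Rx_n$, with the $x_i$ fixed and distinct. Equation (25) holds with sums over all $n$, and $E_R=nF_*+O(R^{-2p})$.

Since $n\gamma>3$, Eq. (10) shows that $\|V\|^2+nB^0(V,V)<0$ for some smooth $m=2$ shape $V$ supported in an annulus. The form is scale invariant. Moving the annulus far outside all the $x_i$, we obtain $Q^0(V)<0$ for the $n$-center form.

For any choice of spins, take $f=\sum_is_if_i+\xi V(x/R)$. The terms of $Q_R(f)$ quadratic in the $f_i$ are $O(R^{-2p})$. For the new terms $B_l(f_i,f_j)$, this follows from the splitting used after Eq. (26): two near parts have disjoint supports, and each far part has norm $O(R^{-p})$. The terms linear in $\xi$ are $O(R^{-1-p})$. The estimates made for the upper bound show that the last term of Eq. (25) is at most $C\xi^4R^{-2}+o(R^{-2})$. Altogether,

$$F[f]\le nF_*+R^{-2}\bigl[\tfrac12\xi^2Q^0(V)+C\xi^4+o(1)\bigr].\tag{34}$$

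The bracket is negative for small fixed $\xi$ and large $R$. By Eq. (28), all pair energies are $O(R^{-2p})$. This proves (iv).

## VI. DISCUSSION

Power counting misses the exchange law because the stress of a point defect falls off as $1/r^2$, and so competes with bending equally on all scales. The exponent of the deflection then depends on the amplitude of the stress that survives buckling. For a dilation this stress changes sign. Radial compression near the core turns into radial tension far away, and the slope decays faster than $1/r$. The bound $\gamma>1/2$ shows that the effect does not fade as the threshold is approached.

There are two consequences for spin glass models. First, the tail $R^{-2p}$ is summable in two dimensions, whereas the tail $R^{-2}$ proposed in Ref. [3] is marginally long ranged. Second, the residual hoop compressions of different impurities add up. A dilute group of six is enough to favor a collective saddle, whose energy exceeds all pair couplings. A pair Hamiltonian therefore omits the leading part of the elastic interaction in such a group.

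Equation (2) does not conflict with the square root law observed in Ref. [5], which concerns a cell of fixed size. The length $a\,e^{\pi/\sqrt\epsilon}$ that appears in our bounds exceeds any given cell close to threshold. It offers an explanation of the system-spanning profiles reported in Refs. [5,7].

The results have definite limits. Equation (4) is asymptotic at fixed $c_0$, and is proved for $4\pi<K_0\Omega/\kappa\le8\pi$. Its sign is established only up to $5\pi$. The simulations of Ref. [3] and the boundary layer theory of Ref. [8] concern much stronger impurities, which we have not treated. Nor have we treated the quadrupolar stress of an actual grain boundary node, or thermal fluctuations. Whether a random network of such nodes has a spin glass phase remains open.
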